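\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\x}{\mathbf{x}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\des}{\mathsf{des}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\cont}{\mathsf{cont}}
\newcommand{\sort}{\mathsf{sort}}
\newcommand{\flatten}[1]{\mathsf{flat}(#1)}
\newcommand{\rdes}{\mathrm{rdes}(\mathcal{L}_{\pi},\rho)}
\newcommand{\slide}[1]{\mathfrak{F}_{#1}}
\newcommand{\backslide}[1]{\overleftarrow{\mathfrak{F}}_{#1}}

\begin{document}

\title[Slide-positivity by sorting]{Slide-positivity of chromatic nonsymmetric polynomials by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 05A05, 05C15}

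\begin{abstract}
Tewari, Wilson and Zhang expanded the chromatic nonsymmetric polynomial of a Dyck graph in fundamental slide polynomials, with one term for each permutation of the vertices.
We prove their formula directly from the definitions: when the vertices are sorted by color, the proper colorings that produce a given permutation sum to its term.
No acyclic orientations, labelings or $(P,\rho)$-partitions are needed.
The same argument gives the backstable expansion, and it applies to any finite poset with order-preserving bounds on the colors.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Stanley's chromatic symmetric function \cite{Stanley} counts the proper colorings of a graph according to how often each color is used.
For the incomparability graph of a poset $P$, Chow \cite[Corollary 2]{Chow-descents} wrote it as a sum of fundamental quasisymmetric functions governed by the $P$-descents of permutations, and Shareshian--Wachs \cite[Theorem 3.1]{ShWa} refined this formula by a parameter $t$.
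Haglund--Wilson \cite{Haglund-Wilson} later defined a polynomial counterpart $\X_D(\x_r;t)$, in which a partial Dyck path $D$ supplies both a graph $G$ and an upper bound $\rho(v)$ on the color of each vertex $v$.
Tewari--Wilson--Zhang \cite[Theorem 3.3]{TWZ} proved that it has the positive expansion
\[
\X_D(\x_r;t)=\sum_{\pi\in S_n}t^{\inv_G(\pi)}\,\slide{\rdes}(\x_r)
\]
in the slide polynomials of Assaf--Searles \cite{Assaf-Searles}.

The only proof of this formula that we know of is the original one.
It groups the colorings by acyclic orientation and runs an algorithm to label the poset of each orientation.
Its key lemma \cite[Lemma 3.1]{TWZ}, proved by analyzing directed paths, matches the ascents of these labelings with $P$-descents.
Two results of Assaf--Bergeron \cite[Corollary 3.15 and Proposition 3.10]{Assaf-Bergeron} then split the generating function of each poset over linear extensions and identify the pieces.
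Nadeau--Tewari \cite{Nadeau-Tewari} have since simplified the theory behind those two results.

Our proof dispenses with the orientations, the labeling algorithm, the key lemma and the decomposition over linear extensions.
Each color class of a proper coloring is a chain of $P$.
Reading the chains downward, in increasing order of color, gives a permutation $\pi$, and the colorings that give $\pi$ make up exactly the term indexed by $\pi$.
The argument uses no outside results.

The two devices involved are known.
Sorting is a form of the classical standardization of words.
For colorings without upper bounds, the idea of reading color classes as consecutive pieces of a word underlies Chow's expansion of the path-cycle symmetric function \cite[Proposition 7]{Chow-path}, as well as the noncommutative $P$-symmetric functions of \cite{Hwang,BEPS}.
Tightening the upper bounds on a weakly increasing word, which we do in Lemma~\ref{lem:slide}, appears in \cite[Section 3]{Assaf-Bergeron} and in \cite[Section 3.2]{Nadeau-Tewari}, where it is traced to Reiner--Shimozono \cite{Reiner-Shimozono}.
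The monotonicity of $\rho$ enters that lemma just as it does in \cite[Lemma 3.2]{TWZ}.
What we add is the observation that sorting leads straight to these bounded words, so that the rest of the original proof can be dropped.

\smallskip

\textbf{Outline of the article: }
Section~\ref{sec:background} gives the definitions needed to state the formula.
Section~\ref{sec:main} proves it as Theorem~\ref{thm:main} and reads off the backstable and quasisymmetric versions.
Section~\ref{sec:final} discusses general posets and two points of convention.

\section{Background}\label{sec:background}

Let $n\geq 1$ and $r\geq 0$ be integers. (For $n=0$ the formula reads $1=1$.)
We put $[n]=\{1,\dots,n\}$ and write permutations $\pi\in S_n$ as words $\pi_1\cdots\pi_n$.
The variables $\x=\{x_k : k\in\Z\}$ commute, and $\x_r=\{x_1,\dots,x_r\}$.

\subsection{Colorings and inversions}\label{subsec:colorings}

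Let $G$ be a simple graph on $[n]$.
A map $f:[n]\to\Z$ is a \emph{proper coloring} if adjacent vertices receive different values.
Among the edges $\{u,v\}$ with $u<v$, let $\des_G(f)$ count those with $f(u)>f(v)$, and let $\inv_G(\pi)$ count those for which $v$ stands to the left of $u$ in $\pi$.

The \emph{incomparability graph} of a poset joins two elements when they are incomparable.
A coloring of this graph is proper exactly when each color class is a chain.

\subsection{Partial Dyck paths and their posets}\label{subsec:dyck}

A \emph{partial Dyck path} $D\in P_{n,r}$ goes from $(0,r)$ to $(n+r,n+r)$ by unit north and east steps and never passes below the diagonal $y=x$.
We encode it by the $x$-coordinates $h_1,\dots,h_n$ of its north steps, so that
\[
0\leq h_1\leq\cdots\leq h_n\qquad\text{and}\qquad h_v<v+r.
\]
The unit square with northeast corner $(p,v+r)$ lies above $D$ if and only if $p\leq h_v$.
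Hence the \emph{Dyck graph} $G=G_D$ and the \emph{restriction map} $\rho=\rho_D$, which are defined through these squares in \cite[Section 2.2]{TWZ}, are as follows.
Vertices $u<v$ in $[n]$ are adjacent when $u+r>h_v$, and $\rho(v)=\min\{h_v,r\}$.
The \emph{chromatic nonsymmetric polynomial} is
\[
\X_D(\x_r;t)=\sum_{\substack{f\text{ proper}\\ 1\leq f(v)\leq\rho(v)\text{ for all }v}}t^{\des_G(f)}\,x_{f(1)}\cdots x_{f(n)}.
\]

Write $u\prec v$ when $u+r\leq h_v$.
This relation forces $u<v$, and it is transitive because $u\prec v\prec w$ gives $u+r\leq h_v\leq h_w$.
It therefore defines a poset $P=P_D$ whose incomparability graph is $G$.
Since $\rho$ is weakly increasing,
\begin{equation}\label{eqn:monotone}
u\prec v\quad\Longrightarrow\quad\rho(u)\leq\rho(v).
\end{equation}

\subsection{Slide polynomials as sums over words}\label{subsec:slides}

A \emph{composition} of $n$ is a sequence $\mathbf a=(a_k)_{k\in\Z}$ of nonnegative integers with sum $n$, and $\flatten{\mathbf a}$ is the list of its nonzero entries.
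One such list \emph{refines} another if its partial sums include all those of the other.
The \emph{backstable slide} $\backslide{\mathbf a}(\x)$ is the sum of the monomials $\prod_k x_k^{d_k}$ over the compositions $\mathbf d$ of $n$ such that
\begin{equation}\label{eqn:slide_def}
\sum_{j\leq k}d_j\geq\sum_{j\leq k}a_j\ \text{ for all }k,
\qquad\text{and}\qquad
\flatten{\mathbf d}\text{ refines }\flatten{\mathbf a}.
\end{equation}
Setting $x_k=0$ for all $k\notin[r]$ gives the \emph{slide polynomial} $\slide{\mathbf a}(\x_r)$.
For $\mathbf a$ supported in $[r]$, this is \cite[Definition 3.6]{Assaf-Searles}.
If $a_k>0$ for some $k\leq 0$, then $\slide{\mathbf a}(\x_r)=0$.

Each composition of $n$ is the \emph{content} $\cont(b)$ of a unique weakly increasing word $b\in\Z^n$, meaning that its $k$th entry is the number of letters of $b$ equal to $k$.
In terms of words, $\backslide{\cont(b)}(\x)$ is the sum of $x_{c_1}\cdots x_{c_n}$ over the weakly increasing $c\in\Z^n$ such that, for all $i$,
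\begin{equation}\label{eqn:compatible}
c_i\leq b_i,
\qquad\text{and}\qquad
c_i=c_{i+1}\ \Longrightarrow\ b_i=b_{i+1}.
\end{equation}
To see this, put $\mathbf a=\cont(b)$ and $\mathbf d=\cont(c)$.
We have $c_i\leq k$ if and only if $\sum_{j\leq k}d_j\geq i$, and likewise for $b$, so the first conditions in \eqref{eqn:slide_def} and \eqref{eqn:compatible} agree.
The partial sums of $\flatten{\mathbf d}$ other than $n$ are the indices $i$ with $c_i<c_{i+1}$, and likewise for $b$, so the second conditions agree.
Such words $c$ are the compatible sequences of Billey--Jockusch--Stanley \cite{BJS}, with nonpositive letters allowed.

\subsection{Reduced weak descent compositions}\label{subsec:rdes}

We recall from \cite[Section 3]{TWZ} the composition attached to a permutation $\pi\in S_n$, regarded there as a linear order $\mathcal L_\pi$.
Define a word $b=b^\pi$ from right to left by $b_n=\rho(\pi_n)$ and
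\begin{equation}\label{eqn:recursion}
b_i=
\begin{cases}
\min\{b_{i+1},\ \rho(\pi_i)\} & \text{if }\pi_i\succ\pi_{i+1},\\
\min\{b_{i+1}-1,\ \rho(\pi_i)\} & \text{otherwise.}
\end{cases}
\end{equation}
Thus $b_i$ is the number $\bar\rho^{\mathcal L_\pi}(\pi_i)$ of \cite[(3.2)]{TWZ}.
Divide $\pi$ into \emph{runs} by cutting between $\pi_i$ and $\pi_{i+1}$ whenever $\pi_i\nsucc\pi_{i+1}$.
For each run, say of length $\ell$ and starting at position $i$, the composition $\rdes$ has the entry $\ell$ at index $b_i$.
Its other entries are zero.

\section{The slide expansion of \texorpdfstring{$\X_D(\x_r;t)$}{X}}\label{sec:main}

Fix $D\in P_{n,r}$, with $G$, $P$ and $\rho$ as above.
For $\pi\in S_n$, let $W(\pi)$ be the set of weakly increasing words $c\in\Z^n$ such that, for all $i$,
\begin{equation}\label{eqn:W}
c_i\leq\rho(\pi_i),
\qquad\text{and}\qquad
c_i=c_{i+1}\ \Longrightarrow\ \pi_i\succ\pi_{i+1}.
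\end{equation}

\begin{lemma}\label{lem:slide}
For every $\pi\in S_n$,
\[
\sum_{c\in W(\pi)}x_{c_1}\cdots x_{c_n}=\backslide{\rdes}(\x).
\]
\end{lemma}

\begin{proof}
Let $b=b^\pi$.
If $\pi_i\succ\pi_{i+1}$, then $b_{i+1}\leq\rho(\pi_{i+1})\leq\rho(\pi_i)$ by \eqref{eqn:monotone}, so $b_i=b_{i+1}$.
Otherwise $b_i<b_{i+1}$.
Hence $b$ is weakly increasing, $\rdes=\cont(b)$, and the second conditions in \eqref{eqn:compatible} and \eqref{eqn:W} are the same.

It remains to compare the first conditions.
As $b_i\leq\rho(\pi_i)$, the one in \eqref{eqn:compatible} implies the one in \eqref{eqn:W}.
Conversely, a word $c\in W(\pi)$ satisfies $c_i\leq\rho(\pi_i)$ and $c_i\leq c_{i+1}$, with $c_i\leq c_{i+1}-1$ unless $\pi_i\succ\pi_{i+1}$.
By \eqref{eqn:recursion}, $c_{i+1}\leq b_{i+1}$ therefore implies $c_i\leq b_i$.
Since $c_n\leq\rho(\pi_n)=b_n$, we get $c_i\leq b_i$ for all $i$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.3]{TWZ}}]\label{thm:main}
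For every $D\in P_{n,r}$,
\[
\X_D(\x_r;t)=\sum_{\pi\in S_n}t^{\inv_G(\pi)}\,\slide{\rdes}(\x_r).
\]
In particular, $\X_D(\x_r;t)$ is a combination of slide polynomials with coefficients in $\mathbb N[t]$.
\end{theorem}

\begin{proof}
Consider the proper colorings $f:[n]\to\Z$ with $f\leq\rho$.
The color classes of such an $f$ are chains of $P$.
List the classes in increasing order of color, each from its top element down, and call the resulting permutation $\sort(f)$.

Fix $\pi$ and identify a coloring $f$ with the word $c=(f(\pi_1),\dots,f(\pi_n))$.
If $\sort(f)=\pi$, then $c\in W(\pi)$ by construction.
Conversely, suppose that $c\in W(\pi)$.
Then $f\leq\rho$, and each color class occupies consecutive positions of $\pi$, where by \eqref{eqn:W} it forms a decreasing chain.
So $f$ is proper and $\sort(f)=\pi$.
Thus $W(\pi)$ is the fiber of $\sort$ over $\pi$.

For $f$ in this fiber, the two ends of an edge have different colors, and the end with the smaller color comes first in $\pi$.
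Hence $\des_G(f)=\inv_G(\pi)$.
Summing over the fibers with Lemma~\ref{lem:slide} gives
\begin{equation}\label{eqn:backstable}
\sum_{\substack{f:[n]\to\Z\text{ proper}\\ f\leq\rho}}t^{\des_G(f)}\,x_{f(1)}\cdots x_{f(n)}
=\sum_{\pi\in S_n}t^{\inv_G(\pi)}\,\backslide{\rdes}(\x).
\end{equation}
Now set $x_k=0$ for all $k\notin[r]$.
\end{proof}

To illustrate, take the path in $P_{3,3}$ with $(h_1,h_2,h_3)=(1,3,4)$, which also serves as an example in \cite{TWZ}.
The edges are $\{1,2\}$ and $\{2,3\}$, the only relation is $1\prec 3$, and $\rho$ takes the values $1,3,3$.
There are four proper colorings with $1\leq f\leq\rho$.
Written as $f(1)f(2)f(3)$, they sort as follows.
\[
\begin{array}{c|c|c|c}
\pi & \inv_G(\pi) & b^\pi & \text{colorings}\\ \hline
123 & 0 & (1,2,3) & 123\\
132 & 1 & (1,2,3) & 132\\
312 & 1 & (1,1,3) & 121,\ 131\\
213 & 1 & (0,1,3) & \text{none}\\
231 & 1 & (0,1,1) & \text{none}\\
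321 & 2 & (-1,0,1) & \text{none}
\end{array}
\]
Writing compositions as $(a_1,a_2,a_3)$, we obtain
\[
\X_D(\x_3;t)=(1+t)\,\slide{(1,1,1)}(\x_3)+t\,\slide{(2,0,1)}(\x_3).
\]

\subsection{Stable limits}\label{subsec:stable}

The left side of \eqref{eqn:backstable} is by definition the backstable limit $\overleftarrow{\X}_D(\x;t)$, so we have also proved \cite[Theorem 3.4]{TWZ}.
The expansion of Shareshian--Wachs for Dyck graphs follows as well; compare \cite[Corollary 3.6]{TWZ}.
Let $\x_-=\{x_k: k\leq 0\}$, and let $X_G(\x_-;t)$ be the sum of $t^{\des_G(f)}x_{f(1)}\cdots x_{f(n)}$ over all proper colorings $f\leq 0$.
For $S\subseteq[n-1]$, the fundamental quasisymmetric function $F_S(\x_-)$ is the sum of $x_{c_1}\cdots x_{c_n}$ over all $c_1\leq\cdots\leq c_n\leq 0$ with $c_i<c_{i+1}$ for $i\in S$.

\begin{corollary}
For every Dyck graph $G$,
\[
X_G(\x_-;t)=\sum_{\pi\in S_n}t^{\inv_G(\pi)}\,F_{\{i\in[n-1]\,:\,\pi_i\nsucc\pi_{i+1}\}}(\x_-).
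\]
\end{corollary}

\begin{proof}
Set $x_k=0$ for $k>0$ in \eqref{eqn:backstable} and in Lemma~\ref{lem:slide}.
Since $\rho\geq 0$, the bounds $f\leq\rho$ and $c_i\leq\rho(\pi_i)$ hold automatically for nonpositive colors.
\end{proof}

\section{Further remarks}\label{sec:final}

\begin{enumerate}
\item
The proof of Theorem~\ref{thm:main} uses only \eqref{eqn:monotone} and the fact that $G$ is the incomparability graph of $P$.
The formula therefore holds for every poset $P$ on $[n]$ and every order-preserving map $\rho:P\to\{0,\dots,r\}$.
It can fail without \eqref{eqn:monotone}.
For the chain $1\prec 2$ with $\rho(1)=2$ and $\rho(2)=1$, the colorings give $x_1^2+x_1x_2$, while the right side is $x_1^2$.

\item
Our $\inv_G$ is the statistic of \cite{ShWa}, and it is the one that arises in the proof in \cite{TWZ}.
The display \cite[(3.1)]{TWZ} has $\pi$ where $\pi^{-1}$ is needed.
The difference shows for the path in $P_{3,2}$ with $(h_1,h_2,h_3)=(2,2,4)$.
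Here $\X_D(\x_2;t)=(1+t)(x_1x_2^2+x_1^2x_2)$, whereas a literal reading of that display would give $2x_1x_2^2+2t\,x_1^2x_2$.

\item
We use the slide polynomials of \cite{Assaf-Searles}, which are the ones cited in \cite{TWZ}.
In \cite[Section 2.3]{TWZ} the first condition of \eqref{eqn:slide_def} is worded as a reverse lexicographic comparison, and it should be read as dominance.
Indeed, the path in $P_{2,4}$ with $(h_1,h_2)=(1,4)$ has $\X_D(\x_4;t)=\slide{(1,0,0,1)}(\x_4)=x_1(x_2+x_3+x_4)$, and the weaker comparison would admit the extra monomial $x_2x_3$.
\end{enumerate}

\end{document}
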